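\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,geometry,enumitem}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Equilibrium in All-Pay Auctions with Spillovers:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Betto and Thomas on the existence, uniqueness and form of equilibrium in two-player all-pay auctions with spillovers. One identity for expected payoffs yields the supports, the densities and their positivity. The original statement needs two repairs. Its formula omits the effect of the mass point at zero on the density, and uniqueness can fail if monotonicity is not strict against a bid of zero. We prove the repaired theorem under the original assumptions and determine exactly when the original statement holds.
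\end{abstract}

\section{Introduction}

In an all-pay auction, both players pay for their scores and the higher score wins. In lobbying, war and R\&D races, the loser's effort often changes what the prize is worth. Such \textit{spillovers} make it impossible to compute payoffs before strategies, which is how contests are usually solved.

\citet[Theorem 1]{BT} state that every two-player auction of this kind has a unique equilibrium, and they construct it from a Volterra integral equation.\footnote{All references to their statements and proofs are to the arXiv version.} Their proof first determines the supports and mass points in seven steps. It then obtains densities by a Lebesgue decomposition, a computation with difference quotients, and a separate argument against singular parts. Finally, it shows that the densities are positive by examining a first zero.

This paper replaces these arguments with one application of Fubini's theorem, which writes a player's payoff as accumulated gains minus accumulated marginal costs. The interval support then follows from a single inequality. Indifference becomes an equality of two measures, and that equality is already the Volterra equation, so no unknown distribution is decomposed or differentiated. The density is nonnegative because it is a series of nonnegative terms.

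The same identity shows that the statement must be amended in two places. First, a mass point at zero changes the density above it whenever the opponent's value for beating a zero bid varies with her own score. The original formula then fails to be an equilibrium (Example \ref{ex:formula}), and we supply the missing term. Second, the assumptions allow a knife-edge case in which one player stays out altogether and equilibrium need not be unique (Example \ref{ex:deg}). Neither amendment loses anything: our theorem implies the original conclusion in every auction for which that conclusion is true.

Section \ref{sec:model} recalls the model. Section \ref{sec:eq} states the theorem and derives it from four lemmas, which are proved in Appendix I. Section \ref{sec:payoffs} computes payoffs and compares the two formulas, and Section \ref{sec:lit} discusses earlier work. Appendix II treats the knife-edge case.

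\section{Model}\label{sec:model}

Players $1$ and $2$ simultaneously choose scores in $[0,\infty)$. If Player $i$ chooses $s$ and her opponent $-i$ chooses $y$, she pays $c_i(s)$. She receives $v_i(s;y)\geq 0$ with probability one if $s>y$, with probability $\alpha_i$ if $s=y$, and with probability zero if $s<y$. Here $\alpha_1+\alpha_2=1$.

A strategy is a distribution function $G_i$ on $[0,\infty)$, which we identify with its measure. In a Nash equilibrium, each $G_i$ assigns probability one to the best responses to $G_{-i}$.

\subsection{Assumptions}

The assumptions are those of \citet{BT}, and they apply to both players. We write $v_i'(s;y):=\partial v_i(s;y)/\partial s$.

\begin{assumption}[A1, Smoothness]
The cost $c_i$ is continuously differentiable, and $v_i$ and $v_i'$ are continuous on $\{(s,y):0\leq y\leq s\}$.\footnote{Continuity is joint, as it must be for the continuous Volterra kernel used by \citet{BT}.}
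\end{assumption}

\begin{assumption}[A2, Monotonicity]
For every $s>0$, we have $c_i'(s)>0$, and $v_i'(s;y)<c_i'(s)$ for Lebesgue-almost every $y\in[0,s]$.
\end{assumption}

\begin{assumption}[A3, Interiority]
We have $v_i(0;0)>c_i(0)=0$, and $\sup_y v_i(s;y)<c_i(s)$ for all large $s$.
\end{assumption}

By A3, there is a bound $T_i>0$ with $v_i(T_i;y)\leq c_i(T_i)$ for all $y\leq T_i$. Fix any such bounds, for instance the smallest, and let $T:=\min\{T_1,T_2\}$. Scores above these bounds remain available.

\begin{assumption}[A4, Discontinuity at ties]
For every $s\in[0,T]$, we have $v_i(s;s)>0$.
\end{assumption}

Because A2 allows a null set of exceptions, it may cost nothing on net to raise one's score against an opponent who bids zero. This is the source of the knife-edge case.

\begin{definition}[Degenerate auction]
An auction is \emph{degenerate} if it has an equilibrium in which some player bids zero with probability one.
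\end{definition}

\section{Characterization of equilibrium}\label{sec:eq}

For $0\leq y\leq s\leq T$, define
\[
k_i^0(s;y):=\frac{v_i'(s;y)}{v_i(s;s)},\qquad
k_i^n(s;y):=\int_y^s k_i^0(s;z)\,k_i^{n-1}(z;y)\,dz,
\]
and let $r_i:=-k_i^0+k_i^1-k_i^2+\cdots$. This series converges uniformly by Lemma \ref{lem:volterra} below.

\begin{theorem}\label{thm:main}
Assume A1--A4.
\begin{enumerate}[label=(\roman*)]
\item The equation
\begin{equation}\label{eq:vie}
\tilde g_i(s)=\frac{c_{-i}'(s)}{v_{-i}(s;s)}-\int_0^s\frac{v_{-i}'(s;y)}{v_{-i}(s;s)}\,\tilde g_i(y)\,dy
\end{equation}
has a unique continuous solution on $[0,T]$, namely
\[
\tilde g_i(s)=\frac{c_{-i}'(s)}{v_{-i}(s;s)}+\int_0^s r_{-i}(s;y)\,\frac{c_{-i}'(y)}{v_{-i}(y;y)}\,dy.
\]
There is a first score $\bar s\in(0,T]$ at which one of the two functions $\tilde G_i(s):=\int_0^s\tilde g_i(y)\,dy$ equals one.

\item Label the players so that $\tilde G_1(\bar s)=1$, and let $H_i(s):=1+\int_0^s r_{-i}(x;0)\,dx$. For some $a^\star\in[0,1]$, there is a Nash equilibrium concentrated on $[0,\bar s]$ and given there by
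\begin{equation}\label{eq:star}
G_1^\star=\tilde G_1,\qquad G_2^\star=\tilde G_2+a^\star H_2.
\end{equation}

\item Unless the auction is degenerate, this is the \textbf{unique Nash equilibrium}. Moreover, $H_2(\bar s)>0$ and
\begin{equation}\label{eq:mass}
a^\star=\frac{1-\tilde G_2(\bar s)}{H_2(\bar s)}.
\end{equation}

\item The auction is not degenerate if $v_i(s;0)-c_i(s)<v_i(0;0)$ for both $i$ and all $s>0$. In particular, it suffices that the strict inequality in A2 hold at $y=0$.
\end{enumerate}
\end{theorem}

The proof rests on an identity for the payoff that Player $i$ would obtain against $G_{-i}$ if she won all ties,
\[
W_i(s):=\int_{[0,s]}v_i(s;y)\,dG_{-i}(y)-c_i(s).
\]
Substitute $v_i(s;y)=v_i(y;y)+\int_y^s v_i'(x;y)\,dx$ and exchange the order of integration. For any strategy $G_{-i}$, this gives
\begin{equation}\label{eq:id}
W_i(s)=\int_{[0,s]}v_i(y;y)\,dG_{-i}(y)-\int_0^s m_i(x)\,dx,
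\end{equation}
where the \emph{net marginal cost} $m_i$ is the locally bounded function
\begin{align}
m_i(x)&:=c_i'(x)-\int_{[0,x]}v_i'(x;y)\,dG_{-i}(y)\notag\\
&\phantom{:}=c_i'(x)\bigl[1-G_{-i}(x)\bigr]+\int_{[0,x]}q_i(x;y)\,dG_{-i}(y),\label{eq:m}
\end{align}
and $q_i(x;y):=c_i'(x)-v_i'(x;y)$. By A2 and continuity, $q_i\geq0$ everywhere, so $m_i\geq0$. For $x>0$, we have the strict version
\begin{equation}\label{eq:pos}
m_i(x)>0\quad\text{if}\quad
\begin{cases}
G_{-i}(x)<1,\text{ or}\\
G_{-i}(0)<1\text{ and }G_{-i}\text{ has a density on }(0,x].
\end{cases}
\end{equation}
Indeed, if $G_{-i}(x)<1$, the first term of \eqref{eq:m} is positive. Otherwise the density has positive mass, and the second term is positive by A2.

Thus a higher score can pay for itself only by overtaking some of the opponent's mass. This determines the supports.

\begin{lemma}[Supports]\label{lem:support}
In any equilibrium, the support $\Sigma_i$ of $G_i$ is compact, each of its points maximizes $W_i$, and $G_1(0)G_2(0)=0$. If $b:=\min_i\max\Sigma_i$ is positive, then both supports contain $[0,b]$.
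\end{lemma}

The next lemma is classical \citep[see][]{Brunner}. We include its proof for completeness.

\begin{lemma}[Volterra]\label{lem:volterra}
Let $f(s)$ and $K(s;y)$ be continuous for $0\leq y\leq s\leq t$. Put $K^0:=K$ and $K^n(s;y):=\int_y^sK(s;z)K^{n-1}(z;y)\,dz$. Then $R:=\sum_{n\geq0}K^n$ converges uniformly, and
\[
g(s)=f(s)+\int_0^sK(s;y)g(y)\,dy
\]
has exactly one bounded measurable solution on $[0,t]$, the continuous function $g(s)=f(s)+\int_0^sR(s;y)f(y)\,dy$. If $f,K\geq0$, then $g\geq0$. If $f=K(\cdot\,;0)$, then $g=R(\cdot\,;0)$.
\end{lemma}

Taking $K=-k_{-i}^0$ gives $R=r_{-i}$, which solves \eqref{eq:vie} as claimed. Now, for $a\geq0$, define
\[
G_i^a:=\tilde G_i+aH_i .
\]
Then $G_i^a(0)=a$. By linearity and the last sentence of the lemma, the derivative $g_i^a=\tilde g_i+a\,r_{-i}(\cdot\,;0)$ is the unique bounded solution of
\begin{equation}\label{eq:viea}
v_{-i}(s;s)\,g(s)=c_{-i}'(s)-a\,v_{-i}'(s;0)-\int_0^s v_{-i}'(s;y)\,g(y)\,dy.
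\end{equation}
These functions are the only candidates for equilibrium strategies.

\begin{lemma}[Indifference]\label{lem:indiff}
Let $0<t\leq T$ and $a\geq0$.
\begin{enumerate}[label=(\alph*)]
\item A strategy $G_i$ with $G_i(0)=a$ makes $W_{-i}$ constant on $[0,t]$ if and only if $G_i=G_i^a$ on $[0,t]$.
\item If $G_i^a\leq1$ on $[0,t]$, then $g_i^a\geq0$ there, so $G_i^a$ agrees on $[0,t]$ with a strategy. If also $a<1$, then $g_i^a>0$ on $(0,t]$.
\end{enumerate}
\end{lemma}

To find the mass point, we raise $a$ until $G_i^a$ touches one.

\begin{lemma}[Mass point]\label{lem:mass}
Let $0<t\leq T$ and suppose that $\tilde G_i\leq1$ on $[0,t]$. There is a largest $a\geq0$ such that $G_i^a\leq1$ on $[0,t]$. For this $a$, we have $a\leq 1$ and $G_i^a(t)=1$. Moreover, $H_i(t)\geq0$, with strict inequality if $a<1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Only the existence of $\bar s$ remains. Choose $i$ with $T=T_{-i}$, and suppose that $\tilde G_i<1$ on $[0,T]$. By Lemma \ref{lem:indiff}, $\tilde G_i$ agrees on $[0,T]$ with a strategy against which $W_{-i}(T)=W_{-i}(0)=0$. This gives the contradiction
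\[
c_{-i}(T)=\int_0^T v_{-i}(T;y)\,\tilde g_i(y)\,dy\leq c_{-i}(T)\,\tilde G_i(T)<c_{-i}(T).
\]

(ii) Let $a^\star$ be given by Lemma \ref{lem:mass} with $i=2$ and $t=\bar s$. By Lemma \ref{lem:indiff}, the functions \eqref{eq:star} are distributions on $[0,\bar s]$ that make $W_1$ and $W_2$ constant there. By \eqref{eq:id}, both $W_i$ are nonincreasing on $[\bar s,\infty)$. A player's true payoff is at most $W_i$, with equality except at a mass point of her opponent. The only possible exception is Player 1's score of zero, which she plays with probability zero. So \eqref{eq:star} is an equilibrium.

(iii) Since the auction is not degenerate, $a^\star<1$. Lemma \ref{lem:mass} then gives $H_2(\bar s)>0$ and \eqref{eq:mass}. Let $(G_1,G_2)$ be any equilibrium. Both $G_i(0)$ are less than one, so $b>0$. By Lemmas \ref{lem:support} and \ref{lem:indiff}(a),
\[
G_i=\tilde G_i+G_i(0)H_i\qquad\text{on }[0,\min\{b,\bar s\}].
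\]
If $b>\bar s$, then $1>G_1(\bar s)=1+G_1(0)H_1(\bar s)$, contrary to $H_1(\bar s)\geq0$. So $b\leq\bar s$.

A player whose support ends at $b$ therefore has a density on $(0,\infty)$. By \eqref{eq:id} and \eqref{eq:pos}, her opponent's $W$ is strictly decreasing on $[b,\infty)$. Hence $G_1(b)=G_2(b)=1$. Some player has no mass at zero, and for her $\tilde G_i(b)=1$. So $b=\bar s$.

Now $G_2(\bar s)=1$ forces $G_2(0)=a^\star$. If $a^\star>0$, then $G_1(0)=0$ by Lemma \ref{lem:support}. If $a^\star=0$, then $\tilde G_2(\bar s)=1$, and the same argument with the labels exchanged gives $G_1(0)=0$. In both cases $(G_1,G_2)=(G_1^\star,G_2^\star)$.

(iv) If $G_{-i}(0)=1$ in equilibrium, then $W_i(s)=v_i(s;0)-c_i(s)$ is maximized only at zero. By Lemma \ref{lem:support}, $G_i(0)=1$, which contradicts $G_1(0)G_2(0)=0$.
\end{proof}

\section{Payoffs}\label{sec:payoffs}

In our notation, the profile stated by \citet{BT} is\footnote{They write the constant as $\int_{\bar s}^{\bar s_i}\tilde g_i$, where $\bar s_i$ is the score at which $\tilde G_i$ reaches one. Thus $\bar s_1=\bar s$. We do not need $\bar s_2$, which may lie beyond the range of A4. If $v_1(s;s)>0$ on all of $[0,T_1]$, the proof of part (i), run on that interval, shows that $\bar s_2$ exists.}
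\begin{equation}\label{eq:BT}
G_i(s)=\tilde G_i(s)+1-\tilde G_i(\bar s),\qquad s\in[0,\bar s].
\end{equation}
It amounts to replacing $H_2$ by $1$ in Theorem \ref{thm:main}.

\begin{corollary}\label{cor:compare}
In a nondegenerate auction, Player 2 earns zero and Player 1 earns $a^\star v_1(0;0)$, which is positive exactly when $\tilde G_2(\bar s)<1$. The profile \eqref{eq:BT} is the equilibrium if and only if $\tilde G_2(\bar s)=1$ or $v_1(\cdot\,;0)$ is constant on $[0,\bar s]$.
\end{corollary}

So the original criterion for who earns a positive payoff is correct. The original formula is correct in symmetric auctions, and also when values depend only on the opponent's score. Otherwise it can fail, even without spillovers.

\begin{example}[The mass point changes the density]\label{ex:formula}
Let $c_1(s)=c_2(s)=s$, $v_1(s;y)=4/(1+s)$ and $v_2(s;y)=1$. Then A1--A4 hold, with A2 strict for every $y$, and
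\[
\tilde G_1(s)=s,\qquad \tilde G_2(s)=\frac{s(1+s)}{4},\qquad H_2(s)=1+s,\qquad \bar s=1.
\]
Formula \eqref{eq:BT} gives $G_2(s)=1/2+s(1+s)/4$. Against it, Player 1 earns $2/(1+s)$ from a score $s\in(0,1]$, so her uniform strategy is not a best response. Theorem \ref{thm:main} gives $a^\star=1/4$ and $G_2^\star(s)=(1+s)^2/4$. Against this strategy, she earns $1$ from every such score.
\end{example}

The discrepancy arises in the proof of Lemma 0 of \citet{BT}. There, the mass point contributes $v_i(0;0)G_{-i}(0)$ to the payoff from a score $s$, whereas its true contribution is $v_i(s;0)G_{-i}(0)$.

\section{Related literature and conclusions}\label{sec:lit}

The closest work is \citet{BT}, and we know of no other proof of their theorem. The model, equation \eqref{eq:vie}, its solution by the resolvent, and the choice of $\bar s$ are theirs, as is the estimate in the proof of part (i). The reasoning about ties and gaps that Lemma \ref{lem:support} condenses is standard for contests without spillovers; see \citet{HR}, \citet{BKV96} and \citet{Siegel09,Siegel10}. \citet{BKV12} study symmetric equilibria with linear spillovers.

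Integral equations have a longer history in games of timing. \citet{Shiffman} and \citet{Karlin} reduce zero-sum games of timing to integral equations with positive kernels, allowing for mass points at the ends of the interval. The rearrangement \eqref{eq:m} is in that tradition. \citet{Sudziute} studies the existence and shape of equilibria in non-zero-sum games of timing. In a symmetric timing game, \citet{SS} use a decomposition like \eqref{eq:id} to obtain a density and a Volterra equation with a nonnegative kernel, after excluding mass points and gaps by separate arguments. The proof of Lemma \ref{lem:mass} is a sliding argument of the kind familiar from maximum principles.

The simplification here comes from applying \eqref{eq:id} to arbitrary strategies, before anything is known about them. Inequality \eqref{eq:key} below then handles the common support, its lower end and the absence of gaps together. Mass points above zero and singular parts need no argument of their own, since Lemma \ref{lem:indiff}(a) excludes both. Lemma \ref{lem:mass} is the price of correcting the formula. It is immediate when $H_i\equiv1$, as the original proof in effect assumes.

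\section{Appendix}

\subsection*{Appendix I\quad Proofs}

\begin{proof}[Proof of Lemma \ref{lem:support}]
Let $J_i(s):=v_i(s;s)\,G_{-i}(\{s\})\geq0$. Player $i$'s true payoff from $s$ is $W_i(s)-(1-\alpha_i)J_i(s)$. Let $\bar u_i$ be its maximum, which is nonnegative because a score of zero is free.

By \eqref{eq:id}, $W_i$ is a nondecreasing right-continuous function minus a continuous one. It is therefore right-continuous and upper semicontinuous. It equals the true payoff outside a countable set, so $W_i\leq\bar u_i$ everywhere. The set $\{W_i\geq\bar u_i\}$ is closed, is bounded by A3, and contains every best response. Hence it contains $\Sigma_i$, which proves the first two claims.

Next,
\begin{equation}\label{eq:tie}
J_1(t)J_2(t)=0\qquad\text{for every }t\geq0.
\end{equation}
Otherwise both players have a mass point at $t$, yet a player with $\alpha_i<1$ earns less than $W_i(t)\leq\bar u_i$ there. Taking $t=0$ gives $G_1(0)G_2(0)=0$.

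Now suppose $b>0$, and let $t\in\Sigma_i\cap(0,b]$. Since $G_{-i}<1$ below $b$, \eqref{eq:id} and \eqref{eq:pos} give
\begin{equation}\label{eq:key}
0\leq W_i(t)-W_i(s)<\int_{(s,t]}v_i(y;y)\,dG_{-i}(y)\qquad\text{for all }s\in[0,t).
\end{equation}
So $t\in\Sigma_{-i}$. The two supports thus agree on $(0,b]$, and both contain $b$. If some $s\in[0,b)$ is not in $\Sigma_i$, let $t$ be the first point of $\Sigma_i$ above $s$. Neither player has mass in $(s,t)$. So \eqref{eq:key}, applied to each player, says that $J_1(t)>0$ and $J_2(t)>0$. This contradicts \eqref{eq:tie}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:volterra}]
If $|K|\leq M$, induction gives $|K^n(s;y)|\leq M^{n+1}(s-y)^n/n!$, so the series for $R$ converges uniformly. Let $(Ag)(s):=\int_0^sK(s;y)g(y)\,dy$ act on bounded measurable functions with the supremum norm. By Fubini's theorem, $A^{n+1}$ has kernel $K^n$. Hence $\sum_{n\geq0}A^n$ converges in norm and is the inverse of $I-A$. This gives the unique solution, its formula and its sign. The last claim holds because $A^n$ maps $K(\cdot\,;0)$ to $K^n(\cdot\,;0)$.
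\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:indiff}]
We drop the subscript $-i$ from $v,c,q,m$ and $W$.

(a) By \eqref{eq:id}, $W$ is constant on $[0,t]$ if and only if
\[
v(s;s)\,dG_i(s)=m(s)\,ds\qquad\text{as measures on }(0,t].
\]
By A4, this says that $G_i$ has the bounded density $m(s)/v(s;s)$ on $(0,t]$. When $G_i$ has mass $a$ at zero and density $g$, the right side of \eqref{eq:viea} is $m(s)$. So the condition is that $G_i$ have a bounded density solving \eqref{eq:viea}, that is, the density $g_i^a$.

(b) Rearranging \eqref{eq:viea} as in \eqref{eq:m} gives
\[
v(s;s)\,g_i^a(s)=\Bigl\{c'(s)\bigl[1-G_i^a(s)\bigr]+a\,q(s;0)\Bigr\}+\int_0^s q(s;y)\,g_i^a(y)\,dy.
\]
Regard the term in braces as a given continuous function. Both it and $q$ are nonnegative, so dividing by $v(s;s)$ and applying Lemma \ref{lem:volterra} gives $g_i^a\geq0$. If $a<1$, then $g_i^a(s)=m(s)/v(s;s)>0$ on $(0,t]$ by \eqref{eq:pos}.
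\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
The set of $a\geq0$ with $G_i^a\leq1$ on $[0,t]$ is closed and contains $0$. It lies in $[0,1]$ because $G_i^a(0)=a$. Let $a$ be its largest element. If $a=1$, Lemma \ref{lem:indiff}(b) gives $G_i^a\equiv1$ on $[0,t]$, so $H_i(t)=1-\tilde G_i(t)\geq0$.

If $a<1$, Lemma \ref{lem:indiff}(b) gives
\[
G_i^a<1\ \text{ on }[0,t/2],\qquad g_i^a>0\ \text{ on }[t/2,t].
\]
By compactness, both inequalities persist when $a$ is replaced by $a+\varepsilon$, for all small $\varepsilon>0$. By maximality, $G_i^{a+\varepsilon}$ exceeds one somewhere on $[0,t]$, so it does so at $t$. Thus
\[
G_i^a(t)\leq1<G_i^a(t)+\varepsilon H_i(t).
\]
It follows that $H_i(t)>0$ and, letting $\varepsilon\to0$, that $G_i^a(t)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
Player $i$ earns $W_i(0)=v_i(0;0)G_{-i}^\star(0)$, and \eqref{eq:mass} gives the sign of $a^\star$. The profiles \eqref{eq:star} and \eqref{eq:BT} coincide if and only if $a^\star H_2$ is constant on $[0,\bar s]$. This means that $a^\star=0$ or that $r_1(\cdot\,;0)$ vanishes on $[0,\bar s]$. By Lemma \ref{lem:volterra}, $r_1(\cdot\,;0)$ is the unique solution of a Volterra equation with $f(s)=-v_1'(s;0)/v_1(s;s)$. So it vanishes on $[0,\bar s]$ if and only if $v_1'(\cdot\,;0)$ does.
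\end{proof}

\subsection*{Appendix II\quad Degenerate auctions}

The original conclusion is false in every degenerate auction. It names \eqref{eq:BT} as the only equilibrium, and in that profile neither player bids zero with probability one, because $\tilde G_i(\bar s)>0$ by Lemma \ref{lem:indiff}(b). The following example shows that A1--A4 do allow such auctions. It adapts the one that \citet{BT} give for a failure of monotonicity.

\begin{example}[Monotonicity fails only against zero]\label{ex:deg}
Let both players have $c(s)=s$ and $v(s;y)=e^{-y}\phi(s)$, where
\[
\phi(s):=\begin{cases}1+s&\text{if }s\leq1,\\ 3-1/s&\text{if }s\geq1.\end{cases}
\]
The function $\phi$ is positive, bounded and continuously differentiable, with $0<\phi'\leq1$. So A1--A4 hold, and the inequality in A2 is strict for every $y>0$.

Suppose that one player bids $1$ and the other bids $0$. The first earns $1$, and any score $s$ would give her at most $\phi(s)-s\leq1$. The second earns $0$. A score $s<1$ would give her $-s$, and a score $s\geq1$ at most $(1+s)/e-s<0$. Hence both $(1,0)$ and $(0,1)$ are equilibria.
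\end{example}

\end{document}
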